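\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}\newcommand{\bw}{{\bf w}}
\newcommand{\bh}{{\bf h}}\newcommand{\bj}{{\bf j}}\newcommand{\bk}{{\bf k}}
\newcommand{\bz}{{\bf z}}\newcommand{\bg}{{\bf g}}\newcommand{\bn}{{\bf n}}
\newcommand{\bF}{{\bf F}}\newcommand{\bT}{{\bf T}}\newcommand{\bS}{{\bf S}}
\newcommand{\bD}{{\bf D}}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varphi}\newcommand{\ep}{\varepsilon}\newcommand{\ini}{{\rm in}}

\begin{document}

\title{Two-phase binary fluids with relative momenta:\\
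Model H as the near-critical limit of mixture theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navier-Stokes/Cahn-Hilliard equations are derived, with an error estimate,
from a theory in which each constituent has its own density, viscosity, and
momentum balance. The small parameter is the distance $\delta$ of the
coexisting compositions from the critical one. The smallness of the relative
momenta and the law for the diffusive flux are proved rather than postulated.
The error is of order $\delta$, and this order is optimal. The mixture
equations are also shown to have global strong solutions for scaled data of
arbitrary size, in two space-dimensions and, for a fixed material, in three.
As an application, we compute the segregation produced by an array of vortices.
\end{abstract}

\section{Introduction}

The Navier-Stokes/Cahn-Hilliard system, or Model H \cite{HH},\footnote{Notation.
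Fields are periodic on a cube $\Omega$ of side $L$ in dimension $d=2$ or $3$,
and $\langle\cdot\rangle$ is the mean over $\Omega$. The tensor $\nabla\bu$ has
components $\partial u_i/\partial x_j$. With $(\cdot,\cdot)$ the $L^2$ product
and $\Lambda=1-\Delta$, the Sobolev space $H^s$ has product
$(f,g)_s=(\Lambda^sf,g)$ and norm $\|\cdot\|_s$; $\|\cdot\|_\infty$ is the
supremum norm. $P$ is the orthogonal projection onto divergence-free fields
(constants included), and $\Pi_N$ the projection onto wave numbers of modulus at
most $N$. Unless otherwise stated, constants $C$ are independent of $\delta$ and
$R$; they may depend on $L$, on the scaled material functions, and on the bounds
named in the section at hand.}
\begin{equation}\label{H}
\begin{aligned}
R[\bu_t+(\nabla\bu)\bu]&=-\nabla p+\nu\Delta\bu-(\Delta\vp)\nabla\vp,
 &\dv\bu&=0,\\
\vp_t+\bu\cdot\nabla\vp&=\Delta\mu^0(\vp),
 &\mu^0(\vp)&=\vp^3-\vp-\Delta\vp,
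\end{aligned}
\end{equation}
is the usual description of a binary fluid that separates into two phases. In
this dimensionless form $R$ measures inertia, and $R=0$ gives the
Stokes/Cahn-Hilliard system.

Gurtin, Polignone \& Vi\~nals \cite{GPV} derived \eqref{H} from balance laws,
among them the microforce balance of Fried \& Gurtin \cite{FG}, and a
dissipation inequality. Their derivation takes three things for granted: that
the total density is constant, that the momenta and kinetic energies of the
constituents relative to the mixture can be discarded, and that the diffusive
flux obeys a constitutive law. Later theories \cite{LT,AGG,EZAS,EB} remove the
first hypothesis but keep the other two.

A diffuse-interface theory free of all three, with one momentum balance for each
constituent, is due to ten Eikelder, van der Zee \& Schillinger \cite{EZS}, who
compare it formally with the one-velocity models. To our knowledge the only
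existence theorem for it is the short-time result of Abels, Garcke \& Wittmann
\cite{AGW}, and it has not been proved that its solutions follow those of
\eqref{H} in any regime.

Here we prove that they do so near the critical point of mixing. Let the
coexisting volume fractions be approximately $c_*\pm\delta$, and write the volume
fraction as $c_*+\delta\vp$. The ratios of the densities and of the viscosities
are arbitrary, and the relative velocity may initially be as large as the mean
velocity. For $\delta$ small we show that:
\begin{itemize}
\item the mixture equations have a unique strong solution on any compact
interval on which \eqref{H} has a smooth one, and after an explicit initial
layer the two differ by $O(\delta)$ (Theorem 1);
\item the solution exists for all time if $d=2$, and also if $d=3$ and $R$ is
small, which is automatic for a fixed material (Theorem 2); and
\item an explicit correction lowers the error to $O(\delta^2)$ and shows that
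the order $\delta$ cannot be improved (Theorem 3).
\end{itemize}
The three hypotheses of \cite{GPV} thus become conclusions. In particular, if
$\bv_1,\bv_2$ are the constituent velocities and $(\vp^0,\bu^0)$ is the
corresponding solution of \eqref{H}, then
\begin{equation}
\sup_{t\le T}\|\vp-\vp^0\|_3^2+\int_0^T\big(\|\bv_1-\bu^0\|_3^2
+\|\bv_2-\bu^0\|_3^2\big)\,dt\le C\delta^2 .
\end{equation}

Model H has been obtained rigorously from other one-velocity theories, as the
density contrast \cite{Gi,FFHL} or the Mach number \cite{ALN} tends to zero; in
those theories the relative momenta are absent from the start. High-friction
limits that do eliminate a momentum balance were established for compressible
Korteweg fluids by Giesselmann \& Tzavaras \cite{GT} and, for mixtures, by Huo,
J\"ungel \& Tzavaras \cite{HJT} and Cianfarani Carnevale \& Lattanzio \cite{CL}.
These works compare given weak solutions with smooth ones over a finite time.
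Their limits are gradient flows without a momentum equation, or flows in which
diffusion is a vanishing correction. The near-critical scaling keeps flow,
capillarity, and diffusion at the same order. That scaling is familiar in
critical dynamics \cite{HH}; related formal reductions are those of Doi \& Onuki
\cite{DO} for two-fluid models and of Vorobev \cite{Vo} for the one-velocity
theory.

Several of our tools are borrowed. Uniform estimates for symmetric singular
systems go back to Klainerman \& Majda \cite{KM}, and initial layers in
relaxation problems are treated by Yong \cite{Yo}. The cross term of Section IV
is of Kawashima's type (see \cite{Da}). Deducing global existence from the
dissipativity of a limit problem is an idea used by Raugel \& Sell \cite{RS}.

Our results concern periodic, deterministic motions with a constant
gradient-energy coefficient. They do not cover walls or deep quenches.

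\section{Basic laws}

This section and the next obtain the binary form of the theory of \cite{EZS} by
the microforce method of \cite{GPV}. No novelty is claimed for the resulting
equations.

\subsection{Kinematics. Balance of mass}

Constituent $a\,(=1,2)$ has constant specific density $\rho_a>0$, velocity
$\bv_a$, and volume fraction $c_a$, with $c_1=c$ and $c_2=1-c$. We define the
mean velocity, relative velocity, and diffusive flux by
\begin{equation}
\bu=c_1\bv_1+c_2\bv_2,\qquad \bw=\bv_1-\bv_2,\qquad \bh=c_1c_2\bw,
\end{equation}
so that
\begin{equation}\label{va}
\bv_1=\bu+\bh/c_1,\qquad \bv_2=\bu-\bh/c_2 .
\end{equation}
A dot denotes the time derivative following $\bu$. The mass balances
$(c_a)_t+\dv(c_a\bv_a)=0$ are then equivalent to
\begin{equation}\label{mass}
\dv\bu=0,\qquad \dot c=-\dv\bh .
\end{equation}

\subsection{Balance of momentum}

With $\bT_a$ the symmetric partial stresses and ${\bf b}_1=-{\bf b}_2={\bf b}$
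the force of interaction,
\begin{equation}\label{mom}
\rho_ac_a[(\bv_a)_t+(\nabla\bv_a)\bv_a]=\dv\bT_a+{\bf b}_a .
\end{equation}
The total momentum density is
\begin{equation}
\bg=\rho(c)\bu+[\rho]\bh,\qquad \rho(c)=\rho_1c_1+\rho_2c_2,\qquad
[\rho]=\rho_1-\rho_2 .
\end{equation}

\subsection{Microforce balance. Dissipation inequality}

Changes in $c$ are accompanied by the working of a microstress $\bm\xi$ and an
internal microforce $\pi$, subject to
\begin{equation}\label{micro}
\dv\bm\xi+\pi=0 .
\end{equation}
Let $\psi$ be the free energy, $\mu$ the difference of the chemical potentials,
and $k_a=\frac12\rho_ac_a|\bv_a|^2$. For every fixed region $\mathcal V$ we
require that
\[
\frac{d}{dt}\int_{\mathcal V}\Big(\psi+\sum_ak_a\Big)
+\int_{\partial\mathcal V}\Big(\psi\bu+\sum_ak_a\bv_a\Big)\cdot\bn
\le\int_{\partial\mathcal V}\Big(\sum_a\bT_a\bv_a+\dot c\,\bm\xi-\mu\bh\Big)\cdot\bn .
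\]
By \eqref{mass}, \eqref{mom}, and \eqref{micro}, the local form is
\begin{equation}\label{diss}
\dot\psi-\sum_a\bT_a\cdot\nabla\bv_a+{\bf b}\cdot\bw+(\pi-\mu)\dot c
-\bm\xi\cdot\nabla\dot c+\bh\cdot\nabla\mu\le0 .
\end{equation}

\section{Constitutive equations. The near-critical mixture}

\subsection{The mixture equations}

As in \cite{GPV}, we take $\psi=f(c)+\frac12\alpha|\nabla c|^2$ with $\alpha>0$
constant, $\bm\xi=\alpha\nabla c$, and $\pi=\mu-f'(c)$. Then \eqref{micro} gives
$\mu=f'(c)-\alpha\Delta c$. Let $\bT_0=-p{\bf 1}-\alpha\nabla c\otimes\nabla c$,
with $p$ indeterminate. Since $\nabla\bu=\sum c_a\nabla\bv_a+\bw\otimes\nabla c$,
the inequality \eqref{diss} becomes
\[
-\sum_a(\bT_a-c_a\bT_0)\cdot\nabla\bv_a
+({\bf b}+\bT_0\nabla c+c_1c_2\nabla\mu)\cdot\bw\le0 .
\]
It holds in all processes if
\begin{gather*}
\bT_a=c_a\bT_0+\bS_a,\qquad
\bS_a=2\nu_a(c)\bD_a+\lambda_a(c)(\dv\bv_a){\bf 1},\\
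{\bf b}=-\bT_0\nabla c-c_1c_2[\nabla\mu+\bh/m(c)] .
\end{gather*}
Here $\bD_a$ is the symmetric part of $\nabla\bv_a$, and the coefficients are
smooth, with $\nu_a>0$, $2\nu_a+d\lambda_a\ge0$, and $m>0$. Writing $\bF_a$ for
the left side of \eqref{mom} minus $\dv\bS_a$, we find that the momentum
balances are equivalent to
\begin{equation}\label{mixdim}
\bF_1+\bF_2=\dv\bT_0,\qquad
\bh/m(c)+\nabla\mu=-(\bF_1/c_1-\bF_2/c_2).
\end{equation}
Up to a change of pressure, \eqref{mass} and \eqref{mixdim} form the system
studied in \cite{AGW}, with drag coefficient $c_1^2c_2^2/m(c)$.

\subsection{Scaling}

A shallow quench below a critical point $c_*\in(0,1)$ is described by
\begin{equation}
f(c)=f_*(c)-\tfrac12\beta\delta^2(c-c_*)^2,\qquad
f_*''(c_*)=f_*'''(c_*)=0,\quad f_*''''(c_*)=6\beta>0,
\end{equation}
with $f_*$ smooth near $c_*$. The logarithmic Flory-Huggins energy has this
form, with $\delta^2$ proportional to the excess of the interaction parameter
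over its critical value.

We write $m_*=m(c_*)$ and $\rho_*=\rho(c_*)$, and adopt the following units:
$(\alpha/\beta)^{1/2}/\delta$ for length, $\alpha/(m_*\beta^2\delta^4)$ for time,
$\beta\delta^3$ for $\mu-f_*'(c_*)$, $\beta\delta^4$ for stress,
$\alpha/(m_*\beta)$ for viscosity, $m_*$ for $m$, and $\rho_*$ for density. The
units of length and time are those of \cite{GPV}. In these units we put
\[
c=c_*+\delta\vp,\qquad \bh=\delta\bj .
\]
The mixture equations then read, without approximation,
\begin{equation}\label{M}
\begin{aligned}
&\vp_t+\bu\cdot\nabla\vp+\dv\bj=0,\qquad \dv\bu=0,\\
&\bF_1+\bF_2=-\nabla p-\dv(\nabla\vp\otimes\nabla\vp),\\
&\bj/m(c)+\nabla\mu=-\delta(\bF_1/c_1-\bF_2/c_2),
\end{aligned}
\end{equation}
where
\[
\bF_a=R\rho_ac_a[(\bv_a)_t+(\nabla\bv_a)\bv_a]-\dv\bS_a,\qquad
\mu=\mu^0(\vp)+\delta\,e(\delta,\vp),\qquad
R=\frac{\rho_*m_*^2\beta^2}{\alpha}\,\delta^2 .
\]
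By Taylor's theorem $e$ is smooth, with
$e(0,\vp)=f_*^{(5)}(c_*)\vp^4/(24\beta)$. From now on $\rho(c_*)=m(c_*)=1$, and
the viscosity in \eqref{H} is $\nu=\nu_1(c_*)+\nu_2(c_*)$.

We hold the scaled functions $\rho_a,\nu_a,\lambda_a,m$ fixed and regard
$R\in(0,R_0]$ as a second parameter, with $R_0$ arbitrary. For a fixed material
$R$ is proportional to $\delta^2$. A fixed $R$ corresponds to a family of
materials with mobility proportional to $1/\delta$ and viscosities proportional
to $\delta$.

Let $U=(\bu,\bh)$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{M}
with $0<c<1$ and
\[
\vp\in C_tH^3\cap L^2_tH^4,\quad \vp_t\in L^2_tH^2,\qquad
U\in C_tH^2\cap L^2_tH^3,\quad U_t\in L^2_tH^1 .
\]

\section{Stability of approximate motions}

We show here that a field which nearly satisfies \eqref{M} lies near an exact
solution, with constants independent of both $\delta$ and $R$.

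\subsection{Symmetric form}

Write \eqref{va} as $\bv_a=B_a(c)U$, so that
$\sum B_a^T\bF_a=(\bF_1+\bF_2,\ \bF_1/c_1-\bF_2/c_2)$. Define
\begin{align*}
M(c)&=\sum_a\rho_ac_aB_a^TB_a
=\begin{pmatrix}\rho(c)&[\rho]\\ {[\rho]}&\kappa(c)\end{pmatrix},\qquad
\kappa(c)=\frac{\rho_1}{c_1}+\frac{\rho_2}{c_2},\\
Q(\vp;U,U)&=\sum_a\rho_ac_aB_a^T
\big[(\nabla\bv_a)\bv_a-(\delta\,\bu\cdot\nabla\vp+\dv\bh)B_a'(c)U\big],\\
A(\vp)U&=-\sum_aB_a^T\dv\bS_a+(\langle\bg\rangle,{\bf 0}),\qquad A_0=A(0).
\end{align*}
The matrix $M$ is symmetric and positive definite, with
$\rho\kappa-[\rho]^2=\rho_1\rho_2/(c_1c_2)$. Let $\cP(\bu,\bh)=(P\bu,\bh)$, and
let $\bg_0$ be the initial value of $\langle\bg\rangle$. Then \eqref{M} is
equivalent to $\cP U=U$ together with
\begin{equation}\label{S}
\begin{aligned}
&\vp_t+\bu\cdot\nabla\vp+\dv\bj=0,\\
&\cP\big[RM(c)U_t+RQ(\vp;U,U)+A(\vp)U
+(\dv(\nabla\vp\otimes\nabla\vp)-\bg_0,{\bf 0})\big]\\
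&\hspace{55mm}+\delta^{-1}({\bf 0},\ \bj/m(c)+\nabla\mu)=0 .
\end{aligned}
\end{equation}
The only change is the added term $\langle\bg\rangle-\bg_0$, which serves to
control the mean velocity. It vanishes for solutions of \eqref{M}, by
conservation of momentum. It also vanishes for solutions of \eqref{S}, for which
$R\langle\bg\rangle_t+\langle\bg\rangle-\bg_0={\bf 0}$.

For $d\le3$ the spaces $H^2$ and $H^3$ are algebras, and $H^2\cdot H^1\subset
H^1$. Hence, for $\vp,\bar\vp$ in a bounded set of $H^3$, $\bar
c=c_*+\delta\bar\vp$, and $\delta$ small,
\begin{equation}\label{coef}
\|M(c)-M(\bar c)\|_3+\Big\|\frac1{m(c)}-\frac1{m(\bar c)}\Big\|_3
+\|A(\vp)-A(\bar\vp)\|_{H^3\to H^1}\le C\delta\|\vp-\bar\vp\|_3 .
\end{equation}
For the same reason $Q(\vp;\cdot,\cdot)$ is a bounded bilinear map from
$H^2\times H^2$ to $H^1$, Lipschitz in $\vp\in H^3$.

The operator $A_0$ commutes with derivatives. For $V=(\bz,\delta\bk)$ and
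$\tilde\bv_a=B_a(c_*)V$,
\[
(A_0V,V)=\sum_a\big[\nu_a\|\nabla\tilde\bv_a\|_0^2
+(\nu_a+\lambda_a)\|\dv\tilde\bv_a\|_0^2\big]
+|\Omega|\,\langle\bz+\delta[\rho]\bk\rangle\cdot\langle\bz\rangle ,
\]
with coefficients evaluated at $c_*$. Since $\nu_a+\lambda_a\ge0$, Poincar\'e's
inequality gives $b_0>0$ such that, for $\delta$ small,
\begin{equation}\label{coer}
(A_0V,V)+\|\bk\|_0^2\ge b_0(\|V\|_1^2+\|\bk\|_0^2).
\end{equation}

\subsection{Comparison fields. Error equations}

A \emph{comparison field} on $[0,T]$ is a smooth pair $\bar\vp$, $\bar
U=(\bar\bu,\delta\bar\bj)$ with $\dv\bar\bu=0$. We denote by $r_0$ and $({\bf
r}_1,\delta^{-1}{\bf r}_2)$ the left sides of \eqref{S} evaluated on this pair,
and put
\[
|r|=\|r_0\|_2+\|{\bf r}_1\|_1+\|{\bf r}_2\|_2,\qquad
\ell=1+\|\bar\vp\|_4+\|\bar U\|_3+\delta\|\bar\vp_t\|_2+R\delta\|\bar U_t\|_1 .
\]
We assume that
\begin{equation}\label{K}
\sup_{t\le T}\big(\|\bar\vp\|_3+\sqrt R\,\|\bar U\|_2\big)\le K,\qquad
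\int_0^T\ell^2\,dt\le K .
\end{equation}

We seek a solution $\vp=\bar\vp+\chi$, $U=\bar U+V$, with $V=(\bz,\delta\bk)$,
and measure the error by
\begin{equation}
X=\|\chi\|_3^2+R\|V\|_2^2,\qquad \cD=\|\chi\|_4^2+\|V\|_3^2+\|\bk\|_2^2 .
\end{equation}
Note that $X\le C\cD$. With $\mu=\Lambda\vp+\Phi(\vp)$, where
$\Phi=\vp^3-2\vp+\delta e$, the equations \eqref{S} become
\begin{gather}
\chi_t+\dv\bk=G_0,\label{E1}\\
\cP[RM(c)V_t+A_0V]+\delta^{-1}({\bf 0},\ \bk+\nabla\Lambda\chi)
=\cP G_1+\delta^{-1}({\bf 0},G_2),\label{E2}
\end{gather}
in which
\begin{align*}
G_0={}&-\bz\cdot\nabla\bar\vp-(\bar\bu+\bz)\cdot\nabla\chi-r_0,\\
G_1={}&-R[M(c)-M(\bar c)]\bar U_t-R[Q(\vp;U,U)-Q(\bar\vp;\bar U,\bar U)]
-[A(\vp)-A_0]V\\
&-[A(\vp)-A(\bar\vp)]\bar U
-\big(\dv(\nabla\vp\otimes\nabla\vp-\nabla\bar\vp\otimes\nabla\bar\vp)
+{\bf r}_1,\ {\bf 0}\big),\\
G_2={}&[1-1/m(c)]\bk-[1/m(c)-1/m(\bar c)]\bar\bj
-\nabla[\Phi(\vp)-\Phi(\bar\vp)]-{\bf r}_2 .
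\end{align*}

Suppose for now that $X\le1$, and let
\[
\eta=\ell X^{1/2}+|r|,\qquad \cN=\eta\cD^{1/2}+\eta^2+(\delta+X^{1/2})\cD .
\]
By \eqref{coef}, the terms $[A(\vp)-A_0]V$ in $H^1$ and $[1-1/m(c)]\bk$ in $H^2$
are at most $C\delta\cD^{1/2}$. The terms containing $Q$ are bounded in $H^1$ by
\[
CR\big(\|\bar U\|_2\|V\|_2+\|V\|_2^2+\|\bar U\|_2^2\|\chi\|_3\big)\le CX^{1/2}.
\]
The other terms of $G_1$ and $G_2$ are at most $C\eta$, the factor $\delta$ in
\eqref{coef} compensating for the size of $\bar U_t$ and $\bar\bj$. Thus
\begin{equation}\label{G}
\|G_1\|_1+\|G_2\|_2\le C(\eta+\delta\cD^{1/2}),\qquad
\|G_0\|_2\le C(\|V\|_3+\eta).
\end{equation}

We also need the time derivatives. By \eqref{coef}, $(M(c)W,W)_1\ge
C^{-1}\|W\|_1^2$ for all $W$ when $\delta$ is small. Taking the $H^1$ product of
\eqref{E2} with $V_t$, and using $\delta\|\bk\|_3\le\|V\|_3$ in \eqref{E1}, we
get
\begin{equation}\label{time}
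R\delta\|V_t\|_1\le C(\cD^{1/2}+\eta),\qquad
\delta\|\chi_t\|_2\le C(\|V\|_3+\eta).
\end{equation}
Consequently $\|M(c)_t\|_2\le C(\ell+\cD^{1/2}+\eta)$, and so
\begin{equation}\label{Mt}
\|M(c)_t\|_2\,X\le C\cN .
\end{equation}

\subsection{Energy estimates}

For each multi-index $\gamma$ with $|\gamma|\le2$, let
\[
E_\gamma=\tfrac12\|\partial^\gamma\chi\|_1^2
+\tfrac12R(M\partial^\gamma V,\partial^\gamma V).
\]
We apply $\partial^\gamma$ to \eqref{E1} and \eqref{E2}, and pair the results
with $\Lambda\partial^\gamma\chi$ and $\partial^\gamma V$. The terms
$(\dv\partial^\gamma\bk,\Lambda\partial^\gamma\chi)$ and
$(\nabla\Lambda\partial^\gamma\chi,\partial^\gamma\bk)$ cancel, leaving
\begin{align*}
\frac{dE_\gamma}{dt}+(A_0\partial^\gamma V,\partial^\gamma V)
+\|\partial^\gamma\bk\|_0^2
={}&-R([\partial^\gamma,M]V_t,\partial^\gamma V)
+\tfrac12R(M_t\partial^\gamma V,\partial^\gamma V)\\
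&+(\partial^\gamma G_0,\Lambda\partial^\gamma\chi)
+(\partial^\gamma G_1,\partial^\gamma V)
+(\partial^\gamma G_2,\partial^\gamma\bk).
\end{align*}
The term with $M_t$ is at most $C\cN$, by \eqref{Mt}. The last two terms are at
most $C(\|G_1\|_1\|V\|_3+\|G_2\|_2\|\bk\|_2)\le C\cN$. Further,
\[
|(\partial^\gamma G_0,\Lambda\partial^\gamma\chi)|
\le\|\bz\cdot\nabla\bar\vp\|_3\|\chi\|_3
+\|(\bar\bu+\bz)\cdot\nabla\chi+r_0\|_2\|\chi\|_4\le C\cN .
\]
The commutator vanishes for $\gamma=0$. Otherwise $\|\nabla M\|_2\le C\delta$ and
\eqref{time} give
\[
R\|[\partial^\gamma,M]V_t\|_0\le CR\delta\|V_t\|_1\le C(\cD^{1/2}+\eta).
\]
With $E=\sum_{|\gamma|\le2}E_\gamma$, we conclude from \eqref{coer} that, for
some $b_1>0$,
\begin{align}
\frac{dE_0}{dt}+b_1\|V\|_1^2&\le C\cN,\label{I0}\\
\frac{dE}{dt}+b_1(\|V\|_3^2+\|\bk\|_2^2)&\le C\cD^{1/2}\|V\|_2+C\cN .\label{I2}
\end{align}

These inequalities do not yet control $\|\chi\|_4$. Let $(\cdot)^h$ denote the
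second component of a pair, and introduce
\[
I=R\delta\big((MV)^h,\nabla\chi\big)_2,\qquad |I|\le C\delta X .
\]
The $H^2$ product of $\delta\nabla\chi$ with the second component of \eqref{E2}
yields
\begin{align*}
\frac{dI}{dt}+\|\nabla\chi\|_3^2={}&R\delta\big((M_tV)^h,\nabla\chi\big)_2
-R\delta\big(\dv(MV)^h,\chi_t\big)_2\\
&+\delta\big((G_1-A_0V)^h,\nabla\chi\big)_2+(G_2-\bk,\nabla\chi)_2 .
\end{align*}
By \eqref{time}, the second term on the right is at most
$C\|V\|_3(\|V\|_3+\eta)$. The third is at most
$C\delta(\|G_1\|_1+\|V\|_3)\|\chi\|_4\le C\cN$. The first and fourth are at most
$C\cN$, by \eqref{Mt} and \eqref{G}. Since
$\|\chi\|_4^2=\|\nabla\chi\|_3^2+\|\chi\|_3^2$ and $\|\chi\|_3\le\eta$, there is a
constant $C_*$ for which
\begin{equation}\label{I3}
\frac{dI}{dt}+\|\chi\|_4^2\le C_*\|V\|_3^2+C\cN .
\end{equation}

Adding $\theta=b_1/(2C_*)$ times \eqref{I3} to \eqref{I2} leaves a positive
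multiple $2b_2\cD$ on the left. The first term on the right of \eqref{I2} carries
no small factor, but by interpolation
\[
C\cD^{1/2}\|V\|_2\le C\cD^{3/4}\|V\|_1^{1/2}\le b_2\cD+C'\|V\|_1^2 ,
\]
and we remove $C'\|V\|_1^2$ by adding $C'/b_1$ times \eqref{I0}. For $\delta$
small the functional
\[
Y=E+\theta I+(C'/b_1)E_0
\]
lies between two fixed positive multiples of $X$, and it satisfies
$dY/dt+b_2\cD\le C\cN$. Hence there is $x_0\in(0,1]$ such that, for $\delta$
small and as long as $X\le x_0$,
\begin{equation}\label{gron}
\frac{dY}{dt}+\tfrac12b_2\cD\le C(\ell^2Y+|r|^2).
\end{equation}
Only the first bound in \eqref{K} has been used so far.

\subsection{Existence and uniqueness}

Apply $\Pi_N$ to \eqref{E1}, \eqref{E2}, and the initial error, and seek
$(\chi,V)$ in the range of $\Pi_N$ with $\cP V=V$. Because $M$ is positive
definite, this is a system of ordinary differential equations. Every test
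function used above lies in the range of $\Pi_N$, so \eqref{time} and
\eqref{gron} hold uniformly in $N$. If $X(0)+\int_0^T|r|^2dt$ is small, then
Gronwall's lemma and \eqref{K} keep $X$ below $x_0$. The approximations therefore
exist on $[0,T]$ and are bounded in the norms that define a strong solution.

By the Aubin-Lions lemma a subsequence of $(\chi,V)$ converges in
$C_t(H^2\times H^1)\cap L^2_t(H^3\times H^2)$. Since the highest derivatives
enter linearly, the limit solves \eqref{E1} and \eqref{E2}. It is continuous in
$H^3\times H^2$ by the Lions-Magenes lemma.

All the pairings above are defined for strong solutions. We may thus take the
solution just constructed as the comparison field, with $r=0$, $\ell\in
L^2(0,T)$, and $K+2$ in place of $K$. Then \eqref{gron} forces $X\equiv0$ for any
other strong solution with the same data. We have proved the following.

\begin{proposition}
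Given $K$, there are $\delta_0,\ep_0,C>0$ with this property. Let
$\delta\le\delta_0$ and $0<R\le R_0$. Let initial data be given in $H^3\times
H^2$ with $\dv\bu=0$, and let a comparison field satisfy \eqref{K} and
$X(0)+\int_0^T|r|^2dt\le\ep_0^2$. Then \eqref{M} has a unique strong solution on
$[0,T]$, and
\[
\sup_{t\le T}X+\int_0^T\cD\,dt\le C\Big(X(0)+\int_0^T|r|^2dt\Big).
\]
\end{proposition}

\section{Reduction to Model H. Decay of the relative momenta}

We consider smooth initial data with
\begin{equation}\label{data}
\dv\bu_\ini=0,\qquad\|\vp_\ini\|_9+\|\bu_\ini\|_8+\|\bh_\ini\|_8\le K .
\end{equation}
The initial flux $\bj=\bh_\ini/\delta$ may thus be of order $1/\delta$. Let
$(\vp^0,\bu^0)$ be a smooth solution of \eqref{H} on $[0,T]$ such that
\begin{equation}\label{lim}
\vp^0(0)=\vp_\ini,\qquad\bu^0(0)=\bu_\ini+[\rho]P\bh_\ini,\qquad
\sup_{t\le T}(\|\vp^0\|_9+\|\bu^0\|_8)\le K,
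\end{equation}
and let $\bj^0=-\nabla\mu^0(\vp^0)$. By \eqref{H}, the norms $R\|\bu^0_t\|_6$,
$\|\vp^0_t\|_5$, $\|\bj^0\|_6$, and $\|\bj^0_t\|_2$ are bounded.

With $\kappa_*=\kappa(c_*)$ and $\kappa_0=\kappa_*-[\rho]^2>0$, we define the
initial layer
\begin{equation}\label{layer}
\bh^L=e^{-t/(R\delta^2\kappa_0)}P\bh_\ini
+e^{-t/(R\delta^2\kappa_*)}(1-P)\bh_\ini,\qquad \bu^L=-[\rho]P\bh^L .
\end{equation}
It satisfies
\begin{equation}\label{layereq}
P(\bu^L+[\rho]\bh^L)={\bf 0},\qquad
R\delta^2([\rho]\bu^L+\kappa_*\bh^L)_t+\bh^L={\bf 0}.
\end{equation}
Moreover, with $\omega=e^{-t/(R\delta^2\kappa_*)}$,
\[
\|\bh^L\|_8+R\delta^2\|\bh^L_t\|_8\le C\omega,\qquad
\int_0^\infty\omega^2dt\le C\delta^2 .
\]
As comparison field we take
\begin{equation}\label{comp}
\bar\vp=\vp^0+R\delta\kappa_*\dv\bh^L,\qquad
\bar\bu=\bu^0+\bu^L-\delta[\rho]P(\vp^0\bu^L),\qquad
\bar\bj=\bj^0+\bh^L/\delta .
\end{equation}
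Then $\ell\le C(1+\omega/\delta)$, so that \eqref{K} holds with a new constant,
and $X(0)\le C\delta^2$. We now compute the residuals, understanding $O(\cdot)$
in $H^2$.

\begin{itemize}
\item[(i)] The divergence of the second identity in \eqref{layereq} gives
$\bar\vp_t+\dv\bar\bj=\vp^0_t+\dv\bj^0$. Hence
$r_0=\bar\bu\cdot\nabla\bar\vp-\bu^0\cdot\nabla\vp^0=O(\omega)$.

\item[(ii)] Since $\rho(\bar c)=1+\delta[\rho]\bar\vp$, the first identity in
\eqref{layereq} gives
\[
RP\big(\rho(\bar c)\bar\bu_t+\delta[\rho]\bar\bj_t\big)
=R\bu^0_t+R\delta[\rho]P\big((\bar\vp-\vp^0)\bu^L_t\big)+O(\delta+\omega)
=R\bu^0_t+O(\delta+\omega).
\]
The last term of $\bar\bu$ was included to produce the difference
$\bar\vp-\vp^0$. Next, $\bar U=(\bu^0,{\bf 0})+O(\delta+\omega)$, even in $H^4$.
Up to $O(\delta+\omega)$, the first components of $Q$ and $A\bar U$ are therefore
$(\nabla\bu^0)\bu^0$ and $-\nu\Delta\bu^0+\langle\bu^0\rangle$, and the capillary
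term is that of $\vp^0$. Finally, $\langle\bu^0\rangle$ is constant and equals
$\bg_0-\delta[\rho]\langle\vp_\ini\bu_\ini\rangle$. Thus \eqref{H} yields ${\bf
r}_1=O(\delta+\omega)$.

\item[(iii)] We have
\[
{\bf r}_2=R\delta\big([\rho]\bar\bu_t+\delta\kappa(\bar c)\bar\bj_t\big)
+\bar\bj/m(\bar c)+\nabla\mu^0(\vp^0)+O(\delta).
\]
Replacing $\bar c$ by $c_*$ and $\bar\bu$ by $\bu^L$ costs $O(\delta+\omega)$.
The layer terms then cancel by \eqref{layereq}, and $\bj^0$ cancels
$\nabla\mu^0(\vp^0)$. Thus ${\bf r}_2=O(\delta+\omega)$.
\end{itemize}
It follows that $\int_0^T|r|^2dt\le C\delta^2$. Since
$\|\bw\|_3\le C\|\bh\|_3\le C(\|V\|_3+\delta+\omega)$, the Proposition leads to
our chief result.

\begin{theorem}
Given $K$ and $T$, there are $\delta_0,C>0$ such that the following holds for
$\delta\le\delta_0$ and $0<R\le R_0$. If the data satisfy \eqref{data} and Model H
has a smooth solution satisfying \eqref{lim}, then the mixture equations
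\eqref{M} have a unique strong solution on $[0,T]$, and
\begin{gather*}
\sup_{t\le T}\Big(\|\vp-\vp^0\|_3+\sqrt R\,\|\bu-\bu^0-\bu^L\|_2
+\sqrt R\,\|\bh-\bh^L\|_2\Big)\le C\delta,\\
\int_0^T\Big(\|\bu-\bu^0\|_3^2+\|\bv_1-\bv_2\|_3^2
+\|\bj+\nabla\mu^0(\vp^0)-\bh^L/\delta\|_2^2\Big)dt\le C\delta^2 .
\end{gather*}
\end{theorem}

For fixed $R$, once a time of order $\delta^2|\ln\delta|$ has elapsed, the
relative momenta are $O(\delta)$ and the relative kinetic energy is
$O(\delta^2)$. The flux then obeys $\bj=-\nabla\mu^0$ with a root-mean-square
error $O(\delta)$. By \eqref{lim}, the initial velocity appropriate to Model H
is, to leading order, the solenoidal part of the mass-averaged velocity. In
general this differs from $\bu_\ini$.

\section{Motions that persist for all time}

We treat two cases together:
\begin{itemize}
\item[(S)] $d=2$ or $3$; the limit system is \eqref{H} with $R$ replaced by $0$;
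and $\ep=\delta+\sqrt R$.
\item[(N)] $d=2$ and $R_1\le R\le R_0$, with $R_1>0$ fixed; the limit system is
\eqref{H}; and $\ep=\delta$.
\end{itemize}
After a Galilean change of frame we may suppose that $\bg_0={\bf 0}$.

\subsection{Bounds for the limit system}

The estimates of this subsection are of a standard kind (cf.\ \cite{Te,GG}). Here
$(\vp,\bu)$ solves the limit system, so that $R=0$ in case (S), with smooth data,
$\langle\bu\rangle={\bf 0}$, and $\langle\vp\rangle$ in a fixed bounded set. We
write $\mu=\mu^0(\vp)$ and $y_s=\|\vp\|_{s+1}^2+R\|\bu\|_s^2$.

The energy $\mathcal E=\int_\Omega\frac12R|\bu|^2+\frac12|\nabla\vp|^2
+\frac14(\vp^2-1)^2$ decreases at the rate
$\nu\|\nabla\bu\|_0^2+\|\nabla\mu\|_0^2$. Since
\[
\|\nabla\vp\|_0^2+\tfrac12\int_\Omega\vp^4-C\le(\mu,\vp-\langle\vp\rangle)
\le C\|\nabla\mu\|_0\|\nabla\vp\|_0,
\]
we have $d\mathcal E/dt+\mathcal E/C\le C$. Thus $\mathcal E$ falls below a fixed
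level in a time determined by its initial value.

The constants that follow depend on a bound for $\mathcal E$. Pairing $\mu$ with
$-\Delta\vp$ gives
$\|\Delta\vp\|_0^2\le\|\nabla\mu\|_0\|\nabla\vp\|_0+\|\nabla\vp\|_0^2$, while
$\|\nabla\vp^3\|_0\le3\|\vp\|_{L^6}^2\|\nabla\vp\|_{L^6}\le C\|\vp\|_2$. With
$J=1+\|\nabla\mu\|_0$ we therefore have $\|\vp\|_2^2+\|\vp\|_3\le CJ$. Agmon's
inequality $\|f\|_\infty^2\le C\|f\|_1\|f\|_2$ then gives
\begin{equation}\label{agmon}
\|\vp\|_\infty^2\le CJ^{1/2},\qquad\|\nabla\vp\|_\infty^2\le CJ^{3/2}.
\end{equation}

For $s\ge1$, the $H^{s+1}$ product of the Cahn-Hilliard equation with $\vp$ and
the usual product inequalities yield
\begin{gather*}
\frac{d}{dt}\|\vp\|_{s+1}^2+C^{-1}\|\vp\|_{s+3}^2
\le C(1+\|\vp\|_\infty^4)\|\vp\|_{s+1}^2+C\|\vp\bu\|_s^2,\\
\|\vp\bu\|_s\le C\big(\|\vp\|_\infty\|\bu\|_s+\|\bu\|_{L^6}\|\vp\|_{W^{s,3}}\big)
\le C\big(\|\vp\|_\infty\|\bu\|_s+\|\bu\|_1\|\vp\|_{s+1}\big).
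\end{gather*}
In case (S) the Stokes equation gives $\|\bu\|_s\le
C\|\nabla\vp\|_\infty\|\vp\|_s$. In case (N) we use $\|\bu\otimes\bu\|_s^2\le
C\|\bu\|_{L^4}^2\|\bu\|_s\|\bu\|_{s+1}$ and $\|\bu\|_{L^4}^4\le C\|\bu\|_1^2$ to
obtain
\[
R\frac{d}{dt}\|\bu\|_s^2+C^{-1}\|\bu\|_{s+1}^2
\le C\|\bu\|_1^2\|\bu\|_s^2+C\|\nabla\vp\|_\infty^2\|\vp\|_{s+1}^2 .
\]
In either case, by \eqref{agmon},
\begin{equation}\label{ys}
\frac{dy_s}{dt}+C^{-1}y_{s+1}\le\Gamma y_s,\qquad
\Gamma=C(1+\|\nabla\mu\|_0^2+\|\nabla\bu\|_0^2).
\end{equation}

The integrals of $\Gamma$ and $y_1$ over unit time intervals are bounded, by the
energy identity. Hence \eqref{ys} continues the local smooth solution for all
time. It also gives
\[
y_s(t+1)\le\exp\Big(\int_t^{t+1}\Gamma\Big)\int_t^{t+1}y_s ,
\]
and then a bound for the integral of $y_{s+1}$ over $[t+1,t+2]$. Induction on
$s$, begun after $\mathcal E$ has fallen below its fixed level, proves the next
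statement.

\begin{lemma}
There is $B_0$ such that, for every $B$, solutions of the limit system with
$y_8(0)^{1/2}\le B$ are global and smooth, satisfy $\|\vp\|_9+\|\bu\|_8\le C(B)$
for $t\ge0$, and satisfy $y_8^{1/2}\le B_0$ for $t\ge T(B)$.
\end{lemma}

\subsection{Continuation}

Let the data of the mixture satisfy \eqref{data}. We apply the Proposition on
successive intervals. At the end of each we move the low modes of the error into
the limit solution, so that only the high modes are carried forward.

The first limit solution starts from $\vp_\ini$. In case (N) its initial velocity
is that in \eqref{lim} less its mean, which is $O(\delta)$. Fix $B\ge B_0+1$
exceeding the value of $y_8^{1/2}$ for these data, and fix any
$T\ge\max\{1,T(B)\}$.

To a limit solution $(\vp^0,\bu^0)$ we attach the comparison field
$(\vp^0,\bu^0,\delta\bj^0)$. The computations (i)--(iii), with $\bh^L={\bf 0}$,
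give $|r|\le C\ep$. In case (S) the inertial terms are left uncancelled, but they
are $O(R)$, because the time derivative of the Stokes equation bounds $\bu^0_t$.
On the first interval of case (N) we use \eqref{comp} instead. In both cases
$X(0)\le C\ep^2$; in case (S) this is due to the weight $R$ in $X$.

Suppose that the mixture solution has reached a time $t_n$, and that at this time
we have a limit solution with
\begin{equation}\label{ind}
y_8^{1/2}\le B,\qquad\langle\vp^0\rangle=\langle\vp_\ini\rangle,\qquad
\langle\bu^0\rangle={\bf 0},\qquad X(t_n)\le\Theta\ep^2 .
\end{equation}
This is so at $t_0=0$ if $\Theta$ is large. Below, $C_1$ and $C_2$ are
independent of $n$, $\Theta$, and $N$, provided $\ep$ is small in terms of
$\Theta$ and $N$.

The Proposition continues the solution to $t_n+T+1$, with $\sup X+\int\cD\,dt\le
C(\Theta+1)\ep^2$. Any layer terms are $O(\delta)$ for $t\ge1$. Hence there is a
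time $t_{n+1}\in[t_n+T,t_n+T+1]$ at which
\begin{equation}\label{good}
\|\vp-\vp^0\|_4^2+\|\bu-\bu^0\|_3^2+\|\bj-\bj^0\|_2^2\le C_1(\Theta+1)\ep^2\le1 .
\end{equation}
At that time we start a new limit solution from
\[
\vp'=\vp^0+\Pi_N(\vp-\vp^0),\qquad
\bu'=\bu^0+\Pi_N(\bu-\bu^0)-\langle\bu\rangle ,
\]
except that in case (S) $\bu'$ is the Stokes velocity of $\vp'$. These data are
smooth and have the means required in \eqref{ind}. By the Lemma they satisfy
\[
y_8^{1/2}\le B_0+CN^5(\Theta+1)^{1/2}\ep\le B .
\]

We now estimate the new value of $X$. The high modes $(1-\Pi_N)(\vp-\vp^0)$ and
$(1-\Pi_N)(\bu-\bu^0)$ gain a factor $N^{-1}$, because \eqref{good} controls one
more derivative than $X$ does. The error in $\bh$ is $O(\delta)$, because $\bj$
and $\nabla\mu^0(\vp')$ are bounded in $H^2$. The mean
$\langle\bu\rangle=-\delta[\rho]\langle\vp\bu+\bj\rangle$ is $O(\delta)$ as well.
In case (S) we need only note that $R\|\bu-\bu'\|_2^2\le CR$. Altogether,
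\[
X(t_{n+1})\le C_2N^{-2}(\Theta+1)\ep^2+C_2\ep^2 .
\]
Choose $N^2\ge2C_2$, then $\Theta\ge2C_2+1$, and then $\ep$ small. Thus
\eqref{ind} holds at $t_{n+1}$, and the induction closes. Since also
$\|\bw\|_2\le C(\delta\|\bk\|_2+\delta+\omega)$, we arrive at the following
result.

\begin{theorem}
In case {\rm(S)} or {\rm(N)}, given $K$ and any sufficiently large $T$, there are
$\ep_1,C>0$ such that the following holds for $\ep\le\ep_1$. For data satisfying
\eqref{data} and $\bg_0={\bf 0}$, the mixture equations \eqref{M} have a unique
strong solution for all $t\ge0$, and
\[
\sup_{t\ge0}\|\vp\|_3\le C,\qquad
\sup_{t\ge0}\int_t^{t+1}\|\bv_1-\bv_2\|_2^2\le C\delta^2 .
\]
There are times $0=t_0<t_1<\cdots$, with $T\le t_{n+1}-t_n\le T+1$, and smooth
solutions $(\vp^{(n)},\bu^{(n)})$ of the limit system, with
$\vp^{(0)}(0)=\vp_\ini$, such that for every $n$
\[
\sup_{[t_n,t_{n+1}]}\|\vp-\vp^{(n)}\|_3^2
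+\int_{t_n}^{t_{n+1}}\|\bu-\bu^{(n)}\|_3^2\,dt\le C\ep^2 .
\]
\end{theorem}

For $d=2$ the two cases together cover all $R\in(0,R_0]$. For a fixed material
$R$ is proportional to $\delta^2$, so case (S) applies with $\ep=O(\delta)$, in
three dimensions as well as two. The limit is then the Stokes/Cahn-Hilliard
system used for the coarsening computations of \cite{GPV}. We do not claim that a
single limit solution serves for all time, since the spinodal instability
amplifies small differences.

\section{The first correction. An example: segregation by vortices}

\subsection{Expansion in $\delta$}

We now fix $R>0$ and a smooth solution $(\vp^0,\bu^0)$ of \eqref{H} on $[0,T]$;
constants may depend on both. The mixture starts from
\begin{equation}\label{prep}
\vp=\vp^0(0),\qquad\bu=\bu^0(0),\qquad\bj=\bj^0(0).
\end{equation}
Let $\hat\nu(c)=\nu_1(c)+\nu_2(c)$, and let $\bD$ be the symmetric part of
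$\nabla\bu$. For smooth $\vp,\bu,\bj$ with $\dv\bu=0$, substitution of \eqref{va}
gives
\begin{equation}\label{exp}
\begin{aligned}
\bF_1+\bF_2={}&R\rho(c)\dot\bu+R\delta[\rho]\big(\bj_t+(\nabla\bj)\bu
+(\nabla\bu)\bj\big)-\dv(2\hat\nu(c)\bD)\\
&-\delta(\sigma\Delta\bj+\tilde\sigma\nabla\dv\bj)+O(\delta^2),\\
\bF_1/c_1-\bF_2/c_2={}&R[\rho]\dot\bu-\sigma\Delta\bu+O(\delta).
\end{aligned}
\end{equation}
Here $\sigma$ is the value of $\nu_1/c_1-\nu_2/c_2$ at $c_*$, and $\tilde\sigma$
is the same with $\nu_a+\lambda_a$ in place of $\nu_a$.

Since $\bj^0$ is a gradient, so are $\bj^0_t$, $\Delta\bj^0$, and
$\nabla\dv\bj^0$, and these affect only the pressure. Write ${\bf
a}^0=\bu^0_t+(\nabla\bu^0)\bu^0$. The terms of order $\delta$ in \eqref{M} then
vanish for the field $(\vp^0,\bu^0,\bj^0)+\delta(\vp^1,\bu^1,\bj^1)$ provided
that
\begin{align*}
\mu^1&=(3(\vp^0)^2-1)\vp^1-\Delta\vp^1+e(0,\vp^0),\\
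\bj^1&=-\nabla\mu^1+m'(c_*)\vp^0\bj^0-R[\rho]{\bf a}^0+\sigma\Delta\bu^0,
\end{align*}
that $\dv\bu^1=0$, and that
\begin{equation}\label{corr}
\begin{aligned}
&\vp^1_t+\bu^0\cdot\nabla\vp^1+\bu^1\cdot\nabla\vp^0
=\Delta\mu^1-m'(c_*)\dv(\vp^0\bj^0)+R[\rho]\dv{\bf a}^0,\\
&R[\bu^1_t+(\nabla\bu^1)\bu^0+(\nabla\bu^0)\bu^1]
=-\nabla p^1+\nu\Delta\bu^1-(\Delta\vp^1)\nabla\vp^0-(\Delta\vp^0)\nabla\vp^1\\
&\hspace{25mm}+2\hat\nu'(c_*)\dv(\vp^0\bD^0)
-R[\rho]\big(\vp^0{\bf a}^0+(\nabla\bj^0)\bu^0+(\nabla\bu^0)\bj^0\big).
\end{aligned}
\end{equation}
This system is linear. Its principal parts are $\partial_t+\Delta^2$ and the
Stokes operator, and its remaining terms are of lower order with smooth
coefficients. The energy estimate in $H^{s+1}\times H^s$ therefore gives a unique
smooth solution with zero initial data.

We use the resulting field for comparison. Averaging the second equation of
\eqref{corr} shows that $\langle\bu^1+[\rho]\vp^0\bu^0\rangle$ is constant, so
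the added term $\langle\bg\rangle-\bg_0$ of \eqref{S} is $O(\delta^2)$. By
\eqref{exp}, $|r|\le C\delta^2$. The only initial error is $\delta^2\bj^1(0)$ in
$\bh$, so $X(0)\le C\delta^4$, and the Proposition applies.

\begin{theorem}
For $\delta$ small, the solution of \eqref{M} with data \eqref{prep} satisfies
\[
\sup_{t\le T}\big(\|\vp-\vp^0-\delta\vp^1\|_3+\|\bu-\bu^0-\delta\bu^1\|_2\big)
\le C\delta^2,
\]
where $(\vp^1,\bu^1)$ solves \eqref{corr} with zero data. If $[\rho]$,
$m'(c_*)$, $\hat\nu'(c_*)$, and $f_*^{(5)}(c_*)$ all vanish, then so do $\vp^1$
and $\bu^1$, and Model H itself has error $O(\delta^2)$.
\end{theorem}

\subsection{An array of vortices}

Let $[\rho]\ne0$ and $q=2\pi/L$. Model H has the exact solution
\[
\vp^0=\text{const.},\qquad
\bu^0=e^{-2\nu q^2t/R}(\sin qx\cos qy,\ -\cos qx\sin qy),
\]
with a zero third component if $d=3$. For this flow $\bj^0={\bf 0}$ and
\[
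(\nabla\bu^0)\bu^0=\tfrac12q\,e^{-4\nu q^2t/R}(\sin2qx,\ \sin2qy).
\]
The first equation of \eqref{corr} therefore gives
\begin{equation}
\vp^1=R[\rho]\,q^2\,t\,(\cos2qx+\cos2qy)+O(t^2).
\end{equation}
At the centers of the vortices both cosines equal $-1$, so the heavier
constituent is expelled from the cores.

Fix a small time $t>0$, so that $\vp^1(t)\neq0$. By Theorem 3,
\[
\|\vp(t)-\vp^0\|_0\ge\tfrac12\delta\|\vp^1(t)\|_0
\]
for all small $\delta$. \emph{The order $\delta$ in Theorem 1 is therefore
optimal.}

The same lower bound holds for any model in which a uniform composition stays
uniform. This includes the variable-density model of Abels, Garcke \& Gr\"un
\cite{AGG}, whose flux relative to $\bu$ is a multiple of $\nabla\mu$. When the
densities differ and inertia is retained, such a model cannot approximate the
mixture to second order. The flux must also respond to the acceleration, an
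effect that quasi-incompressible theories \cite{LT,EZAS} represent through the
pressure gradient.

\end{document}
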